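# A short proof of completeness of products of solutions on CTA manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liimatainen and Salo proved that products of $m\ge4$ solutions of Schrödinger equations are complete on every conformally transversally anisotropic manifold. We give a short self-contained proof, which also shows that three solutions suffice in dimensions $n\ge3$. The product of two solutions concentrates on a null set, and on that set a third solution can approximate any continuous function.

## 1. Introduction

A compact Riemannian manifold $(M,g)$ with smooth boundary, of dimension $n\ge2$, is *conformally transversally anisotropic* (CTA) if
$$M\subset\mathbb R\times M_0,\qquad g=c\,(ds^2+g_0).$$
Here $c>0$ is smooth and $(M_0,g_0)$ is a compact $(n-1)$-dimensional manifold with boundary. As usual, each component of $M_0$ has nonempty boundary. Nothing is assumed about its geodesics. Functions may be complex-valued.

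**Theorem.** *Let $(M,g)$ be a CTA manifold of dimension $n$. Let $m\ge3$ if $n\ge3$, and $m\ge4$ if $n=2$. Let $V_1,\dots,V_m\in C^\infty(M)$. If $q\in C(M)$ satisfies*
$$\int_M q\,u_1\cdots u_m\,dV_g=0\tag{1}$$
*for all $u_j\in C^\infty(M)$ with $(\Delta_g+V_j)u_j=0$, then $q=0$.*

### Previous results

For $m\ge4$ this is Theorem 1.6 of Liimatainen and Salo [LS], whose proof is the simplest I know of. The other main result of [LS], on Kähler manifolds, already has a proof of a few lines and is not treated here.

Earlier versions for $m\ge4$ are due to Lassas, Liimatainen, Lin and Salo [LLLS] ($c=1$, $V_j=0$, $q\in C^1$), Feizmohammadi and Oksanen [FO] (under an additional geometric hypothesis), and Krupchyk and Uhlmann [KU] ($q\in C^{1,1}$).

For $n\ge3$, results with fewer factors have needed further assumptions. Two factors suffice if the geodesic ray transform of $M_0$ is injective [DKSU, DKLS]. They also suffice for a self-adjoint operator in a real-analytic setting [BLU]. As noted in [BLU], the recently announced solution of the smooth anisotropic Calderón problem does not appear to yield completeness of products.

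The case $m=3$ corresponds to recovering a quadratic nonlinearity, and is left aside in [LS]. Feizmohammadi, Liimatainen and Lin [FLL] recover such a nonlinearity without proving completeness. They use linearizations up to order four, and assume that every point of $M_0$ lies on a nontangential geodesic without self-intersections.

### What is new

The proofs in [LLLS, KU, LS] multiply four concentrating solutions. To control the product they use Gaussian beams of high order and remainder estimates in high Sobolev norms.

We let only $u_1$ and $u_2$ concentrate, so $L^2$ estimates suffice. Their product is asymptotically nonnegative and concentrates on $\mathbb R\times\Gamma$, where $\Gamma$ is a geodesic segment. Before passing to the limit, we fix the other solutions so that $u_3\cdots u_m\approx\bar q$ on this set. Then (1) says that an average of $|q|^2$ vanishes.

| | Proof in [LS] | This proof |
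|---|---|---|
| Concentrating solutions | four, with two auxiliary parameters | two |
| Gaussian beams | high order, depending on $V_j$ (quoted) | leading order, independent of $V_j$ (proved) |
| Remainders | rapid decay in high Sobolev norms (quoted) | $o(1)$ in $L^2$ (proved) |
| Limit of the product | computed exactly | not computed |
| Self-intersections | cross terms estimated | no analysis of cross terms |
| Last step | Stone–Weierstrass, then Runge approximation if $m>4$ | Runge approximation for all $m$ |

To my knowledge this argument is new, as is the case $m=3$ on general CTA manifolds. The three lemmas below are basic forms of known techniques, and we prove them in full.

### Standard facts used

Besides elementary functional analysis and Riemannian geometry, including Fermi coordinates, we use three textbook facts. Let $P=\Delta+V$ have smooth coefficients on an $n$-dimensional Riemannian manifold $\Omega$.

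* **Interior regularity.** A distribution $u$ is smooth wherever $Pu$ is smooth. For compact $K\subset\Omega$,
$$\sup_K|u|\le C\big(\|u\|_{L^2(\Omega)}+\|Pu\|_{L^n(\Omega)}\big).\tag{2}$$
This follows from the interior $W^{2,p}$ estimates [GT, Theorem 9.11] and Sobolev embedding.
* **Unique continuation** [A; H, §17.2]. A solution of $Pu=0$ on a connected open set is zero if it vanishes on a nonempty open subset.
* **Poincaré recurrence.** On a closed Riemannian manifold, every nonempty open set of unit tangent vectors contains a vector that returns to the set at arbitrarily large times under the geodesic flow.

## 2. Setup

Put $g'=ds^2+g_0$ and $\beta=c^{(n-2)/4}$. Then
$$c\beta\,(\Delta_g+V)u=\big(\Delta_{g'}+cV-\beta^{-1}\Delta_{g'}\beta\big)(\beta u).$$
After changing the $V_j$ and multiplying $q$ by a positive function, we may therefore assume $c=1$. By treating the components of $M$ separately, we may assume that $M_0$ is connected.

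Extend $(M_0,g_0)$ to a closed connected manifold $(N,g_0)$ of the same dimension. Fix a closed ball $B\subset N\setminus M_0$, an open set $D\supset M_0$ with $\overline D\cap B=\emptyset$, and a bounded open interval $I$ such that
$$M\subset\Omega:=I\times D.$$
We write points of $\Omega$ as $(s,x)$, so that $\Delta=\partial_s^2+\Delta_0$, where $\Delta_0$ is the Laplacian of $N$. Extend each $V_j$ to an element of $C_c^\infty(\Omega)$ and put $P_j=\Delta+V_j$. In the lemmas, $P=\Delta+V$ is any one of these operators.

## 3. Three lemmas

The first lemma is the usual solvability statement for a linear Carleman weight, as in [DKSU].

**Lemma 1.** *For real $\tau$ with $|\tau|$ large, and $f\in L^2(\Omega)$, there is $r\in L^2(\Omega)$ with*
$$e^{-\tau s}P(e^{\tau s}r)=f,\qquad \|r\|_{L^2}\le C|\tau|^{-1}\|f\|_{L^2}.$$

*Proof.* The operator $L_\tau=e^{-\tau s}Pe^{\tau s}=\Delta+\tau^2+2\tau\partial_s+V$ has transpose $L_{-\tau}$. Let $\phi\in C_c^\infty(\Omega)$. The symmetric operator $\Delta+\tau^2$ commutes with the skew-symmetric operator $\partial_s$. Together with the Poincaré inequality on $I$, this gives
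$$\|(\Delta+\tau^2-2\tau\partial_s)\phi\|^2=\|(\Delta+\tau^2)\phi\|^2+4\tau^2\|\partial_s\phi\|^2\ge4\tau^2|I|^{-2}\|\phi\|^2.$$
Hence $\|L_{-\tau}\phi\|\ge|\tau||I|^{-1}\|\phi\|$ when $|\tau|>|I|\,\|V\|_\infty$. The functional $L_{-\tau}\phi\mapsto\int f\phi$ is thus well defined, with norm at most $|I||\tau|^{-1}\|f\|$. By the Hahn–Banach and Riesz theorems, it is integration against the required $r$. ∎

The second lemma is an approximation theorem of Hartogs–Rosenthal type, proved by the duality method of Lax and Malgrange. See [HR, L, M, B] for this circle of ideas.

**Lemma 2.** *Let $\Gamma\subset N$ be a compact null set, and let $K=M\cap(I\times\Gamma)$. The restrictions to $K$ of the solutions $u\in C^\infty(M)$ of $Pu=0$ are dense in $C(K)$.*

*Proof.* Let $\mu$ be a complex measure on $K$ that annihilates these solutions. We must show that $\mu=0$.

For $f\in C_c^\infty(\Omega)$, Lemma 1 with one fixed $\tau$ gives a solution of $Pu=f$ in $\Omega$ with $\|u\|_{L^2}\le C\|f\|_{L^2}$. This solution is smooth. Set
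$$\ell(f)=\int_Ku\,d\mu.$$
By the assumption on $\mu$, every smooth solution of $Pu=f$ gives the same value, so $\ell$ is linear. By (2), $|\ell(f)|\le C\|f\|_{L^n}$. Hence $\ell(f)=\int_\Omega wf$ for a *function* $w\in L^{n/(n-1)}(\Omega)$.

Taking $u\in C_c^\infty(\Omega)$ and $f=Pu$ shows that $Pw=\mu$. If $f$ is supported outside $M$, then $Pu=0$ on $M$ and $\ell(f)=0$. Thus $w=0$ on $\Omega\setminus M$.

Let $U$ be any open ball in $D\setminus\Gamma$. On the connected set $I\times U$ we have $Pw=0$, and $w$ vanishes when $s$ is near an endpoint of $I$. By unique continuation, $w=0$ on $I\times U$. Since $\Gamma$ is a null set, $w=0$ almost everywhere. Therefore $\mu=Pw=0$. ∎

The third lemma is a leading-order Gaussian beam construction; compare [R, DKLS]. The use of recurrence to find the geodesic is in the spirit of [S, Lemma 3.1].

**Lemma 3.** *Let $n\ge3$, and let $W\subset D$ be open and nonempty. There are a compact null set $\Gamma\subset N$ and functions $v_\tau\in C^\infty(N)$ such that, as $\tau\to\infty$:*

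* **(a)** $\|v_\tau\|_{L^2(D)}=O(1)$ *and* $\|(\Delta_0+\tau^2)v_\tau\|_{L^2(D)}=O(\tau^{1/2})$;
* **(b)** $v_\tau\to0$ *uniformly on compact subsets of* $N\setminus\Gamma$;
* **(c)** $\liminf\|v_\tau\|_{L^2(W)}>0$.

*Proof.* **The geodesic.** Consider the unit vectors based in the interior of $B$ whose geodesics meet $W$ at a positive time. They form an open set, which is nonempty because $N$ is closed and connected. By recurrence, one of these geodesics returns to $B$ after meeting $W$. Shortening it gives a unit speed geodesic $\gamma:[0,T]\to N$ that meets $W$ and satisfies $\gamma^{-1}(B)=\{0,T\}$. Its image $\Gamma$ is a null set, since $\dim N\ge2$.

Suppose $\gamma(t)=\gamma(t')$ with $0<t<t'<T$. Equal velocities at these times would give $\gamma(t'-t)=\gamma(0)\in B$. Opposite velocities would give $\dot\gamma((t+t')/2)=0$. So the velocities are linearly independent. Such pairs $(t,t')$ are therefore isolated, and there are at most countably many. We can thus fix $t_0$ with
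$$\gamma(t_0)\in W,\qquad \gamma(t)\ne\gamma(t_0)\ \text{ for } t\ne t_0.\tag{3}$$

**Coordinates.** Let $k=n-2$, and let $e_1,\dots,e_k$ be a parallel orthonormal frame normal to $\gamma$. For small $\delta$, the Fermi map
$$F(t,y)=\exp_{\gamma(t)}\Big(\sum_j y_je_j(t)\Big)$$
is a local diffeomorphism from $Z=(0,T)\times\{y\in\mathbb R^k:|y|<\delta\}$ to $N$. We take $2\delta<\operatorname{dist}(B,D)$, so that $\delta<t<T-\delta$ on $F^{-1}(D)$.

Give $Z$ the metric $G=F^*g_0$. As always in Fermi coordinates, $G^{ab}=\delta^{ab}+O(|y|^2)$. In particular,
$$G^{tt}=1+R(t)y\cdot y+O(|y|^3)$$
with $R(t)$ real and symmetric.

**The beam.** Solve the linear matrix equation $Y''+RY=0$ on $[0,T]$ with $Y(0)=\mathrm{Id}$ and $Y'(0)=i\,\mathrm{Id}$. Its Wronskians are constant:
$$Y^{\mathsf T}Y'-(Y')^{\mathsf T}Y=0,\qquad Y^*Y'-(Y')^*Y=2i\,\mathrm{Id}.$$
By the second identity, $Y\xi=0$ implies $|\xi|^2=0$, so $Y$ is invertible. The matrix $H=Y'Y^{-1}$ then satisfies
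$$H=H^{\mathsf T},\qquad \operatorname{Im}H=(YY^*)^{-1}>0,\qquad H'+H^2+R=0.$$
Choose $\chi\in C_c^\infty(Z)$ equal to $1$ near $[\delta,T-\delta]\times\{0\}$, and put
$$\psi=t+\tfrac12H(t)y\cdot y,\qquad a=\chi\exp\Big(-\tfrac12\int_0^t\operatorname{tr}H\Big),\qquad b_\tau=\tau^{k/4}e^{i\tau\psi}a.$$
With $\langle\cdot,\cdot\rangle$ the complex bilinear extension of the metric,
$$(\Delta_G+\tau^2)b_\tau=\tau^{k/4}e^{i\tau\psi}\Big[\tau^2\big(1-\langle d\psi,d\psi\rangle\big)a+i\tau\big(2\langle d\psi,da\rangle+a\Delta_G\psi\big)+\Delta_Ga\Big].$$
In the first term,
$$\langle d\psi,d\psi\rangle-1=(H'+H^2+R)y\cdot y+O(|y|^3)=O(|y|^3).$$
For $y=0$ and $\delta<t<T-\delta$, the coefficient of $i\tau$ equals $2\partial_ta+a\operatorname{tr}H=0$. Also $\operatorname{Im}\psi\ge\kappa|y|^2$ for some $\kappa>0$. On $F^{-1}(D)$ we therefore have
$$|(\Delta_G+\tau^2)b_\tau|\le C\tau^{k/4}e^{-\kappa\tau|y|^2}\big(\tau^2|y|^3+\tau|y|+1\big).$$
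Rescaling $y$ by $\tau^{1/2}$ gives
$$\|b_\tau\|_{L^2(Z)}=O(1),\qquad \|(\Delta_G+\tau^2)b_\tau\|_{L^2(F^{-1}(D))}=O(\tau^{1/2}).\tag{4}$$

**Transfer to $N$.** For smooth $b$ supported in $\operatorname{supp}a$, define
$$F_*b(x)=\sum_{z\in F^{-1}(x)}b(z),$$
and put $v_\tau=F_*b_\tau$. The compact set $\operatorname{supp}a$ is covered by finitely many open sets on which $F$ is an isometry onto its image. Hence the sum has boundedly many nonzero terms, $F_*b$ is smooth, and
$$\Delta_0F_*b=F_*\Delta_Gb,\qquad \|F_*b\|_{L^2(D)}\le C\|b\|_{L^2(F^{-1}(D))}.$$
So (4) gives (a). Property (b) holds because $\operatorname{dist}(F(t,y),\Gamma)\le|y|$ and $b_\tau\to0$ uniformly where $|y|$ is bounded away from zero.

For (c), let $Z_0$ be an open neighbourhood of $(t_0,0)$ on which $F$ is injective. By (3), the function $|y|+\operatorname{dist}(F(t,y),\gamma(t_0))$ has a positive lower bound on the compact set $\operatorname{supp}a\setminus Z_0$. Consequently
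$$v_\tau(F(z))=b_\tau(z)+o(1)$$
uniformly for $z$ in a fixed small neighbourhood of $(t_0,0)$. For $t$ near $t_0$ and $|y|\le\tau^{-1/2}$ we have $|b_\tau|^2\ge C^{-1}\tau^{k/2}$. This region has volume comparable to $\tau^{-k/2}$, which proves (c). ∎

## 4. Proof of the theorem

### The case $n\ge3$

Suppose $q\not\equiv0$. Choose a nonempty open product set $J\times W\subset M$ on which $|q|$ is bounded away from zero. Take $\Gamma$ and $v_\tau$ from Lemma 3, and regard $v_\tau$ as a function on $\Omega$ independent of $s$. By (c),
$$\liminf_{\tau\to\infty}\int_M|q|^2|v_\tau|^2>0.\tag{5}$$

By (a), the function
$$e^{\mp\tau s}P_j(e^{\pm\tau s}v_\tau)=(\Delta_0+\tau^2+V_j)v_\tau$$
is $O(\tau^{1/2})$ in $L^2(\Omega)$, and the same holds with $\bar v_\tau$ in place of $v_\tau$. Lemma 1 therefore gives solutions of $P_1u_1=0$ and $P_2u_2=0$ in $\Omega$ of the form
$$u_1=e^{\tau s}(v_\tau+r_1),\qquad u_2=e^{-\tau s}(\bar v_\tau+r_2),\qquad \|r_j\|_{L^2(\Omega)}=O(\tau^{-1/2}).$$
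They are smooth on $M$ by interior regularity. By Cauchy–Schwarz,
$$\big\|u_1u_2-|v_\tau|^2\big\|_{L^1(M)}\to0.\tag{6}$$

Let $\varepsilon>0$ and $K=M\cap(I\times\Gamma)$. By Lemma 2, choose solutions $u_3,\dots,u_m$, **independent of $\tau$**, with $u_3$ so close to $\bar q$ and the others so close to $1$ on $K$ that
$$h:=|q|^2-q\,u_3\cdots u_m$$
satisfies $|h|<\varepsilon$ on $K$. By (1) and (6),
$$\int_M|q|^2|v_\tau|^2=\int_Mh\,|v_\tau|^2+o(1).$$
The compact set $\{|h|\ge\varepsilon\}\subset M$ misses $I\times\Gamma$, so $v_\tau\to0$ uniformly on it by (b). Hence, by (a),
$$\limsup_{\tau\to\infty}\int_M|q|^2|v_\tau|^2\le\varepsilon\limsup_{\tau\to\infty}\|v_\tau\|_{L^2(M)}^2\le C\varepsilon,$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this contradicts (5). ∎

### The case $n=2$

Here only Lemma 1 is needed. Since $M_0$ is an interval, we may take $\Omega$ to be a Euclidean rectangle, with complex coordinate $z=s+ix$.

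For each integer $p\ge0$, the function $e^{\tau z}z^p$ is harmonic, so $e^{-\tau s}P_j(e^{\tau z}z^p)$ is bounded uniformly in $\tau$. Lemma 1 gives solutions of $P_ju=0$ of the form
$$e^{\tau z}\big(z^p+O_{L^2}(|\tau|^{-1})\big),$$
and likewise with $\bar z$ in place of $z$.

Using opposite signs of $\tau$, we can make $u_1u_2\to z^p$ and $u_3u_4\to\bar z^{\,l}$ in $L^1(M)$, for any $p,l\ge0$. Take these limits in (1), one after the other. It follows that $q\,u_5\cdots u_m$ is orthogonal to all polynomials in $z,\bar z$, so it vanishes by the Weierstrass theorem. If $m>4$, remove the factors $u_j$, $j\ge5$, one at a time by choosing solutions with $e^{-\tau z}u_j\to1$ in $L^2(M)$. Thus $q=0$. ∎

## 5. Quadratic nonlinearities

The case $m=3$ removes the hypothesis on geodesics from [FLL, Theorem 1.1], and needs only the second linearization.

**Corollary.** *Let $(M,g)$ be a CTA manifold of dimension $n\ge3$. Let $V,q_1,q_2\in C^\infty(M)$ be real, and suppose that $0$ is not a Dirichlet eigenvalue of $-\Delta_g+V$. If the Dirichlet-to-Neumann maps of*
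$$(-\Delta_g+V)u+q_ju^2=0,\qquad j=1,2,$$
*agree for all sufficiently small data in $C^{2,\alpha}(\partial M)$, where $0<\alpha<1$, then $q_1=q_2$.*

*Proof.* The second-order linearization identity [FLL, Lemma 2.1(1) of the arXiv version] is an integration by parts and uses no assumption on geodesics. When the two maps agree, it states that
$$\int_M(q_1-q_2)\,u_1u_2u_3\,dV_g=0$$
for all real smooth solutions of $(-\Delta_g+V)u_j=0$. By multilinearity this also holds for complex solutions. Apply the theorem with $m=3$. ∎

## References

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[B] F. E. Browder, *Approximation by solutions of partial differential equations*, Amer. J. Math. 84 (1962), 134–160.

[BLU] L. Busch, T. Liimatainen, G. Uhlmann, *Density of products of solutions and the linearized Calderón problem in an analytic background*, arXiv:2610.19288.

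[DKLS] D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, M. Salo, *The Calderón problem in transversally anisotropic geometries*, J. Eur. Math. Soc. 18 (2016), 2579–2626.

[DKSU] D. Dos Santos Ferreira, C. E. Kenig, M. Salo, G. Uhlmann, *Limiting Carleman weights and anisotropic inverse problems*, Invent. Math. 178 (2009), 119–171.

[FLL] A. Feizmohammadi, T. Liimatainen, Y.-H. Lin, *An inverse problem for a semilinear elliptic equation on conformally transversally anisotropic manifolds*, Ann. PDE 9 (2023); arXiv:2112.08305.

[FO] A. Feizmohammadi, L. Oksanen, *An inverse problem for a semi-linear elliptic equation in Riemannian geometries*, J. Differential Equations 269 (2020), 4683–4719.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

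[HR] F. Hartogs, A. Rosenthal, *Über Folgen analytischer Funktionen*, Math. Ann. 104 (1931), 606–610.

[KU] K. Krupchyk, G. Uhlmann, *Inverse problems for nonlinear magnetic Schrödinger equations on conformally transversally anisotropic manifolds*, Anal. PDE 16 (2023); arXiv:2009.05089.

[L] P. D. Lax, *A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations*, Comm. Pure Appl. Math. 9 (1956), 747–766.

[LLLS] M. Lassas, T. Liimatainen, Y.-H. Lin, M. Salo, *Inverse problems for elliptic equations with power type nonlinearities*, J. Math. Pures Appl. 145 (2021), 44–82.

[LS] T. Liimatainen, M. Salo, *Applications of the Stone–Weierstrass theorem in the Calderón problem*, Ann. Fenn. Math. 49 (2024), 583–600. Numbering follows arXiv:2404.01152.

[M] B. Malgrange, *Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution*, Ann. Inst. Fourier 6 (1956), 271–355.

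[R] J. Ralston, *Gaussian beams and the propagation of singularities*, in Studies in Partial Differential Equations, MAA Stud. Math. 23 (1982), 206–248.

[S] M. Salo, *The Calderón problem and normal forms*, arXiv:1702.02136.
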